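# Dark matter scattering on electrons: An analytic relativistic kernel and a limit on the DAMA signal for any halo and any mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing exclusions of dark matter–electron scattering as the origin of the DAMA modulation assume a halo model and a form for the mediator. We remove both assumptions. We first sum the large-momentum expansion of the relativistic atomic ionization kernel to all orders in $Z\alpha$ and $Z/q$, for all partial waves. Atomic structure then enters only through normalizations at the nucleus. This gives an inequality between the NaI and xenon rates at each momentum transfer $q$. Combining it with XENONnT data, without background subtraction, we find that the modulation amplitude in NaI at 4–6 keV is below $4.5\times10^{-4}$ counts per day per kg per keV. This is 6% of the DAMA amplitude, a discrepancy of $6.4\sigma$. The limit applies to scalar or vector couplings, any dark matter mass, any form factor at $q\le10$ MeV, and any distribution of speeds below 900 km/s.

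## I. Introduction

The Earth's orbital motion should make the rate of dark matter (DM) interactions in a detector vary over the year. The DAMA Collaboration reports such a variation in NaI(Tl). Its amplitude at 2–6 keV is $0.01014(74)$ counts per day (cpd) per kg per keV [1]. The ANAIS-112 and COSINE-100 experiments use the same material and see no modulation. Their combination disagrees with DAMA at $3.5\sigma$ in this interval, and at $4.7\sigma$ at 1–6 keV [2].

Liquid xenon detectors have far lower backgrounds, but their results must be translated from one target to another. For scattering on electrons [3], this requires the probability of ionizing an atom at momentum transfers of order 1 MeV. Roberts, Flambaum and Gribakin showed that this probability is controlled by the relativistic wave function near the nucleus, and found its leading power of $q$ [4].

Roberts, Dzuba, Flambaum, Pospelov and Stadnik then computed the probability numerically [5]. They scanned the DM and mediator masses of a Yukawa interaction in a Maxwellian halo, and excluded the DAMA region using XENON10 and XENON100. Roberts and Flambaum extended this to DAMA/LIBRA-phase2, for heavy and massless mediators in the standard halo [6]. They found that uncertainties of about 10% in the halo and the detector resolution can change the predicted rate by an order of magnitude. More recent numerical kernels are given in Ref. [7].

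On the experimental side, XENON100 used the similarity of iodine and xenon, together with its mean event rate, to exclude specific leptophilic models [8]. LUX found a $9.2\sigma$ tension between its own modulation amplitude and that of DAMA [9]. Such a comparison constrains a model only once the ratio of the two target responses is known. Halo-independent methods exist for nuclear [10] and electron [11] scattering, but in the latter case they have been applied with a chosen form factor.

To our knowledge, it has not been shown that the exclusion survives when the halo and the form factor are both left free. Two effects could spoil it. The iodine $L$ shell opens inside the DAMA window before that of xenon, and deposits below threshold can fluctuate into the window. A cold stream, or a sharply peaked form factor, could exploit either effect.

We have two aims. The first is to replace the leading power of Ref. [4] by a complete analytic kernel, Eqs. (5)–(7). The second is to bound the DAMA modulation for all halos and form factors at once, Eq. (18). Section II sets out the assumptions, Sec. III derives the kernel and compares the targets, and Sec. IV applies the result to the data. All atomic numbers below come from summing the displayed series or from published level energies.

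## II. Theory

### A. Event rate

We use atomic units, in which the unit of momentum is 3.729 keV. Let $V(q)$ be the Fourier transform of the DM–electron potential. In the Born approximation [5,6], the rate per unit mass of depositing energy $E$ in a target $T$ is

$$
\frac{dR_T}{dE}=n_T\int dq\;w(E,q,t)\,K_T(E,q), \tag{1}
$$

$$
w=\frac{\rho_\chi\,q\,|V(q)|^2}{2\pi m_\chi}\int_{v>v_{\min}}\frac{f_\chi(\mathbf v,t)}{v}\,d^3v,
\qquad v_{\min}=\frac{E+\delta}{q}+\frac{q}{2m_\chi}. \tag{2}
$$

Here $n_T$ is the number of atoms, or formula units, per unit mass, so $n_{\rm NaI}/n_{\rm Xe}=0.876$. The energy absorbed by the DM particle is $\delta$. For closed shells the atomic kernel is

$$
K=\sum_{n\kappa}\Theta(E-I_{n\kappa})\sum_{\kappa'L}C^L_{\kappa\kappa'}
\left|\int_0^\infty\big(f_{n\kappa}f_{\varepsilon\kappa'}\pm g_{n\kappa}g_{\varepsilon\kappa'}\big)\,j_L(qr)\,dr\right|^2 . \tag{3}
$$

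The functions $f/r$ and $g/r$ are the large and small radial components, and $I_{n\kappa}$ is the ionization energy. Continuum states have $\varepsilon=E-I_{n\kappa}$ and are normalized in energy. The upper sign is for a vector coupling and the lower sign for a scalar coupling. The angular factor is [6]

$$
C^L_{\kappa\kappa'}=(2j+1)(2j'+1)(2L+1)\begin{pmatrix}j&j'&L\\-\tfrac12&\tfrac12&0\end{pmatrix}^2
$$

for even $l+l'+L$, and zero otherwise. It equals 2, 2 and 4 for the $s$–$s$, $s$–$p_{1/2}$ and $s$–$p_{3/2}$ channels.

### B. Assumptions and kinematics

We make three assumptions about the DM.

1. The scattering is elastic or endothermic, $\delta\ge0$.
2. Laboratory speeds do not exceed $v_{\max}=3\times10^{-3}c$, as expected for particles bound to the Galaxy.
3. The signal comes from $q\le10$ MeV. At larger $q$ the nucleus takes more than 0.4 keV, and the event is no longer a pure electron recoil. As in Refs. [5,6], we treat the nucleus as fixed.

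Otherwise $m_\chi$, $V(q)$ and $f_\chi$ are arbitrary, and several species may be summed. DAMA and the XENON detectors are all at Gran Sasso. We may therefore take $f_\chi$ to be the distribution after any slowing in the rock.

Only three properties of $w$ will be used. It is nonnegative, it is the same for both targets, and it is nonincreasing in $E$ at fixed $q$.

We call an event *hard* if $E\ge E_c=1.5$ keV, and *soft* otherwise. Equation (2) requires $q\ge E/v_{\max}$, so every hard event has $q\ge0.5$ MeV.

## III. Calculations

### A. Analytic form of the atomic kernel

An electron at distance $r$ from the nucleus has momentum of about $(2Z/r)^{1/2}$. It can absorb a large momentum $q$ with little change of energy only at $r\lesssim8Z/q^2$. Farther out, the radial functions are smooth and $j_L$ oscillates rapidly. The expansion of Eq. (3) in $1/q$ is therefore obtained by integrating the small-$r$ series term by term [12].

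Near the nucleus the potential is $-Z/r+V_0$, with $V_0\approx330$ for iodine and xenon. An orbital of energy $\varepsilon$ is then a Coulomb function of energy $\tilde\varepsilon=\varepsilon-V_0$. We keep all powers of $Z/q$ and $\zeta=Z\alpha$, and drop terms of relative order $\tilde\varepsilon/q^2$ and $\tilde\varepsilon\alpha^2$.

With $\theta=r\,d/dr$, the radial Dirac equations become

$$
(\theta+\kappa)f=(2Zr+\zeta^2)\,g/\zeta,\qquad(\theta-\kappa)g=-\zeta f .
$$

Their regular solution is familiar from the theory of atomic parity violation [13]:

$$
f_\kappa=(\kappa-\theta)J_{2\gamma}(\sqrt{8Zr}),\qquad g_\kappa=\zeta J_{2\gamma}(\sqrt{8Zr}),\qquad\gamma=\sqrt{\kappa^2-\zeta^2}. \tag{4}
$$

Screening thus affects only the normalization, as it does in high-energy photoionization [14]. We write a bound orbital near the origin as $(\Delta_{n\kappa}/Z)^{1/2}(f_\kappa,g_\kappa)$, and a continuum orbital as $(s_{\kappa'}/Z)^{1/2}(f_{\kappa'},g_{\kappa'})$. For $s$ waves, $s_{-1}\simeq1$ and $\Delta_{ns}\simeq\partial\varepsilon_{ns}/\partial n$ (Appendix B).

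The radial integrals are evaluated in Appendix A. The result is

$$
K(E,q)=\frac1{Z^2q^2}\sum_{n\kappa}\Theta(E-I_{n\kappa})\,\Delta_{n\kappa}\sum_{\kappa'L}s_{\kappa'}\,C^L_{\kappa\kappa'}\,\big[G^L_{\kappa\kappa'}(u)\big]^2,\qquad u=\frac{4Z}{q}, \tag{5}
$$

$$
G^L_{\kappa\kappa'}(u)=\frac{\sqrt\pi}{2}\sum_{k=0}^\infty
\frac{(-1)^k\,\Gamma(2a-1)\,P(a)\;u^a}{k!\,\Gamma(2\gamma+k+1)\,\Gamma(2\gamma'+k+1)\,\Gamma(2\gamma+2\gamma'+k+1)}\;
\frac{\Gamma\!\left(\frac{L+a+1}2\right)}{\Gamma\!\left(\frac{L-a+2}2\right)} . \tag{6}
$$

Here $a=\gamma+\gamma'+k$ and, with $\kappa_\pm=\kappa\pm\kappa'$,

$$
P(a)=(a^2-\kappa_-^2)(a-\kappa_+)(a-\kappa_+-1)+
\begin{cases}4\zeta^2a(a-1)&\text{(vector)},\\-4\zeta^2a^2&\text{(scalar)}.\end{cases} \tag{7}
$$

The series converges for all $u$. The function $G$ is symmetric in $\kappa$ and $\kappa'$, and depends on neither $n$ nor $E$. Analytic relativistic results for hydrogen-like $K$ shells are known from ion–atom collisions [15]. Equation (5) covers all shells of a screened atom.

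For the $s$–$s$ channel with vector coupling,

$$
\begin{aligned}
G_{\rm I}&=u^{1.844}\,(0.0807+0.3147u-0.0489u^2-0.0920u^3+0.0087u^4+0.0110u^5-\dots),\\
G_{\rm Xe}&=u^{1.838}\,(0.0848+0.3171u-0.0513u^2-0.0927u^3+0.0091u^4+0.0111u^5-\dots).
\end{aligned} \tag{8}
$$

### B. Checks and accuracy

The $k=0$ term of the $s$–$s$ integral is proportional to $q^{-2\gamma-1}\sin\pi\gamma$, which is the result of Ref. [4]. Equation (8) shows that the next term is larger for $q<3$ MeV. The leading power alone underestimates the iodine $s$–$s$ kernel by a factor of 10 at 1 MeV, and by a factor of 4 at 3 MeV.

For $\zeta\to0$, Eq. (6) gives

$$
G_{ss}=\frac{u^3}{4}\Big(1-\frac{7u^2}{24}+\dots\Big),\qquad|G_{sp}|=\frac{u^4}{16}\Big(1-\frac{u^2}4+\dots\Big).
$$

The first neglected term follows from the $s$-wave function at finite energy,

$$
R\propto1-Zr+\tfrac13(Z^2-\tilde\varepsilon)r^2-\tfrac1{18}(Z^3-4Z\tilde\varepsilon)r^3+\dots
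$$

The Fourier transforms of $r$ and $r^3$ are $-8\pi/q^4$ and $96\pi/q^6$, and even powers do not contribute. Hence

$$
G_{ss}=\frac{u^3}4\left[1-\frac{14Z^2}{3q^2}+\frac{10(\tilde\varepsilon+\tilde\varepsilon')}{3q^2}+\dots\right]. \tag{9}
$$

We can test these expressions on a hydrogen-like $1s$ electron at threshold, for which $\Delta=Z^2$, $\tilde\varepsilon=-Z^2/2$ and $\tilde\varepsilon'=0$. The final $s$ and $p$ waves give, per electron,

$$
K=\frac{256Z^6}{q^8}\left[1+\Big(-\frac{38}3+3\Big)\frac{Z^2}{q^2}+\dots\right].
$$

The exact result [16] is

$$
K=\frac{256Z^6q^2(q^2+Z^2/3)}{(q^2+Z^2)^6}\,e^{-4Z^2/(q^2+Z^2)} .
$$

Its expansion has the same prefactor and the same coefficient, $-29/3$.

For iodine and xenon, the last term in Eq. (9) is about 12% at $q=0.5$ MeV and 3% at 1 MeV. It differs between the two atoms by only a few percent of itself, so it affects their ratio at the percent level. The finite nuclear radius $R_N$ also nearly cancels in the ratio, and $(qR_N)^2<0.1$ throughout.

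### C. Comparison of NaI and xenon

Let $\hat K$ be the part of the kernel from the channels $s\to s$, $s\leftrightarrow p_{1/2}$ and $s\leftrightarrow p_{3/2}$. Since every channel is nonnegative, $K_{\rm Xe}\ge\hat K_{\rm Xe}$. Table I gives these amplitudes. None has a zero in the range considered, and the iodine-to-xenon ratio never exceeds 1.02.

**Table I.** The amplitude $G$ for iodine, from Eq. (6). In parentheses is the ratio $(G/Z)^2_{\rm I}/(G/Z)^2_{\rm Xe}$ at the same $q$.

| Channel | $q=0.5$ MeV | 1 MeV | 3 MeV | 10 MeV |
|---|---|---|---|---|
| vector $s$–$s$ | 0.533 (1.00) | 0.168 (0.92) | $1.36\times10^{-2}$ (0.89) | $9.76\times10^{-4}$ (0.86) |
| vector $s$–$p_{1/2}$ | −0.227 (0.96) | −0.0333 (0.89) | $-8.71\times10^{-4}$ (0.86) | $-1.86\times10^{-5}$ (0.83) |
| vector $s$–$p_{3/2}$ | 0.230 (0.95) | 0.0308 (0.89) | $7.08\times10^{-4}$ (0.86) | $1.32\times10^{-5}$ (0.84) |
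| scalar $s$–$s$ | 0.485 (1.01) | 0.157 (0.93) | $1.27\times10^{-2}$ (0.89) | $9.06\times10^{-4}$ (0.87) |
| scalar $s$–$p_{1/2}$ | −0.293 (0.95) | −0.0623 (0.89) | $-5.37\times10^{-3}$ (0.86) | $-5.24\times10^{-4}$ (0.85) |
| scalar $s$–$p_{3/2}$ | 0.220 (0.96) | 0.0298 (0.89) | $6.86\times10^{-4}$ (0.86) | $1.28\times10^{-5}$ (0.84) |

The weights $\Delta_{n\kappa}$ are about 5% smaller in iodine than in xenon (Appendix B). The other iodine channels, together with sodium and the thallium dopant, add less than 40% to $\hat K_{\rm I}$ (Appendix C). Wherever the same shells are open in both atoms, we therefore have $K_{\rm NaI}\le\xi\hat K_{\rm Xe}$ with $\xi=1.5$.

All shells with $n\ge3$ are open above $E_c$. The $L$ edges lie at 4.56, 4.85 and 5.19 keV in iodine, and at 4.78, 5.10 and 5.45 keV in xenon [17]. Each $L$ subshell therefore has a gap in which only iodine can be ionized. Each gap lies above $E_L=4.5$ keV and is narrower than $d=0.3$ keV. Let $\chi_\kappa(E)$ be its indicator function.

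Let $k_\kappa(q)$ be the contribution of initial states of symmetry $\kappa$ to $\hat K_{\rm Xe}(E_c,q)$, and let $k_0=\sum_\kappa k_\kappa$. An iodine $L$ subshell has at most $J=5$ times the weight of the xenon $n\ge3$ shells of the same $\kappa$. Also, $s_{\kappa'}$ does not decrease with energy (Appendix B). For all hard events, then,

$$
K_{\rm NaI}\le\xi\Big[\hat K_{\rm Xe}+J\sum_\kappa k_\kappa\,\chi_\kappa(E)\Big],\qquad K_{\rm Xe}\ge\hat K_{\rm Xe}\ge k_0 . \tag{10}
$$

This is the only atomic input to our main limit. The constants $\xi$ and $J$ are central-field values, rounded upward.

## IV. Results

### A. DAMA analysis

We use the 4–6 keV interval, which soft events rarely reach. The DAMA amplitudes tabulated in Ref. [18] are $0.0075(15)$ at 4–5 keV and $0.0066(14)$ at 5–6 keV. Their mean is

$$
S_m^{\rm DAMA}=(7.05\pm1.03)\times10^{-3}\ {\rm cpd/kg/keV}. \tag{11}
$$

As in Refs. [5,6], we take the resolution to be Gaussian, with $\sigma=0.448\sqrt E+0.0091E$ in keV [19]. Let $Q$ be the upper tail of the standard normal distribution. The probability that a deposit $E$ is recorded in the interval is

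$$
A(E)=Q\Big(\frac{4-E}{\sigma}\Big)-Q\Big(\frac{6-E}{\sigma}\Big)\le A_*=0.67 .
$$

**Hard events.** We show that, at every time, the recorded rate obeys

$$
R^{\rm hard}_{4-6}\le\frac{n_{\rm NaI}}{n_{\rm Xe}}\,\xi A_*\,X, \tag{12}
$$

where $X$ is the true DM rate in xenon between $E_c$ and $E_u=8.5$ keV.

Fix $q$. Since $w$ is nonnegative and nonincreasing in $E$, it is a positive superposition of steps $\Theta(E_0-E)$. This is the usual halo-independent decomposition [10], applied here at each $q$ separately. It suffices to prove the inequality for one step.

For $E_0\le E_u$, Eq. (10) gives

$$
\frac1\xi\int_{E_c}^{E_0}AK_{\rm NaI}\,dE\le A_*\int_{E_c}^{E_0}\hat K_{\rm Xe}\,dE
-k_0\left[\int_{E_c}^{E_0}(A_*-A)\,dE-JdA_*\,\Theta(E_0-E_L)\right]. \tag{13}
$$

The bracket is clearly nonnegative for $E_0<E_L$. For $E_0\ge E_L$, we use the fact that $A$ is below 0.03, 0.11, 0.29 and 0.49 for $E$ below 2.5, 3, 3.5 and 4 keV respectively. Then

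$$
\int_{E_c}^{E_0}(A_*-A)\,dE\ge\big[0.64+\tfrac12(0.56+0.38+0.18)\big]\ {\rm keV}=1.20\ {\rm keV}.
$$

This exceeds $JdA_*=1.01$ keV, so the bracket is again positive.

If $E_0>E_u$, there is also a contribution from above $E_u$. There $\int A\,dE<0.03$ keV, and $\hat K_{\rm Xe}<10k_0$ wherever $A$ is appreciable. The extra term is thus less than $0.3\,k_0$ keV. It is covered by the range 7–8.5 keV, where $A<0.22$, which adds more than 0.6 keV to the bracket.

Summing over steps and integrating over $q$ proves Eq. (12). Physically, a particle that can reach the iodine $L$ edge can also make every smaller deposit at the same $q$. The resulting xenon events outweigh the advantage iodine has in the gaps.

**Soft events.** Equation (5) need not hold for these, so we bound them using DAMA's own counting rate. Put $z=(2\ {\rm keV}-E)/\sigma$ and $h=2\ {\rm keV}/\sigma$. A deposit $E$ is recorded above 4 keV rather than at 2–4 keV with odds

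$$
\frac{Q(z+h)}{Q(z)-Q(z+h)} .
$$

Since $Q$ is log-concave, these odds decrease with both $z$ and $h$. Both $z$ and $h$ decrease with $E$, so the odds are largest at $E_c$. There $z=0.889$ and $z+h=4.446$, and the odds are below $2.4\times10^{-5}$.

The total DAMA counting rate is about 1 cpd/kg/keV [1,5]. Allowing twice this at 2–4 keV, and attributing all of it to soft DM events, gives

$$
R^{\rm soft}_{4-6}\le1.0\times10^{-4}\ {\rm cpd/kg}. \tag{14}
$$

### B. XENONnT analysis

XENONnT measured an efficiency-corrected electron recoil rate of $15.8\pm1.3$ events/(t yr keV) at 1–30 keV [20]. The spectrum is described by nearly flat backgrounds, together with components that grow toward higher energy. No local excess exceeds about $1.8\sigma$.

We take 20 events/(t yr keV) as an upper limit on the mean total rate at 1–10 keV, which amounts to 180 events/(t yr). For comparison, the WIMP search region of the same run extends beyond 10 keV, and contains about 135 electron recoils in 1.09 t yr [21]. We subtract no background.

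The resolution is similar to that of XENON1T, $\sigma\simeq0.31\sqrt E$ in keV [22]. About 90% or more of the deposits between $E_c$ and $E_u$ are therefore reconstructed at 1–10 keV. Taking 85%, we obtain

$$
\langle X\rangle\le5.8\times10^{-4}\ {\rm cpd/kg}, \tag{15}
$$

where the brackets denote the average over the XENONnT live time. Equations (12), (14) and (15) give

$$
\langle R_{4-6}\rangle\le(0.876\times1.5\times0.67\times5.8+1.0)\times10^{-4}=6.1\times10^{-4}\ {\rm cpd/kg}. \tag{16}
$$

Equation (16) holds for any time dependence. DAMA describes its signal by $R_{4-6}=R_0+R_m\cos\omega(t-t_0)$, with $t_0$ on 2 June. Since the rate is nonnegative, $R_0\ge R_m$.

The XENONnT data comprise 97.1 live days between 6 July and 10 November 2021, which is 34 to 161 days after $t_0$. The cosine decreases throughout this period. Its average is least if all the live time falls at the end, when it equals $-0.32$. Hence

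$$
\langle R_{4-6}\rangle\ge0.68\,R_m . \tag{17}
$$

Dividing by the width of the interval gives our main result,

$$
\boxed{S_m(4\text{–}6\ {\rm keV})\le4.5\times10^{-4}\ {\rm cpd/kg/keV}.} \tag{18}
$$

This is 6% of Eq. (11) and lies $6.4\sigma$ below it. The significance is limited almost entirely by the DAMA error bar.

The conclusion tolerates large changes in each input.

- **Atomic physics.** Reaching Eq. (11) would require $\xi\approx28$ in place of 1.5.
- **Xenon spectrum.** Suppose the entire 1–30 keV rate, at its 90% upper limit of 506 events/(t yr), is counted as signal. The limit becomes $1.1\times10^{-3}$, still $5.7\sigma$ below DAMA.
- **DAMA resolution.** A tail 20 times heavier than the Gaussian in Eq. (14) gives $1.8\times10^{-3}$, still $5\sigma$ below DAMA.

### C. XENON1T ionization-only analysis

The full 2–6 keV interval receives an appreciable fraction of the soft events, so the result here needs two further assumptions.

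First, we let $\Lambda$ be an upper bound on $K_{\rm NaI}/K_{\rm Xe}$ at 0.4–1.5 keV. We have not derived such a bound. The numerical results of Ref. [5] indicate a ratio near unity away from the shell edges. Second, we take the hard and soft rates to be separately sinusoidal, with the DAMA phase.

For hard events we repeat the step argument with $A\le1$. The gap term is at most $Jdk_0$. It appears only for $E_0\ge E_L$, when $\int\hat K_{\rm Xe}\,dE\ge k_0(E_L-E_c)$. The tail above $E_u$ is covered as before. Equation (12) therefore holds with $A_*$ replaced by $1+Jd/(E_L-E_c)=1.5$.

For soft events we use the year-long XENON1T ionization-only search, which observed less than $10^{-3}$ cpd/kg/keV above 0.4 keV [23]. A deposit of 0.4–1.5 keV enters the DAMA interval with probability at most 0.19. Below 0.4 keV, the odds of being recorded above 2 keV rather than at 1–2 keV are less than $10^{-6}$, so such events are negligible. Adding the hard and soft terms gives

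$$
S_m(2\text{–}6\ {\rm keV})\le(4.2+0.46\,\Lambda)\times10^{-4}\ {\rm cpd/kg/keV}. \tag{19}
$$

For $\Lambda=10$, this is 9% of the DAMA amplitude and lies $12\sigma$ below it. Reproducing DAMA would require $\Lambda\approx200$.

## V. Conclusion

We have obtained the atomic ionization kernel analytically at large momentum transfer, and used it to compare NaI with xenon without a parameter scan. Our findings are as follows.

- Equations (5)–(7) give the relativistic kernel for all shells and partial waves, to all orders in $Z\alpha$ and $Z/q$. Below about 3 MeV, the previously known leading power is not the largest term.
- DM–electron scattering can produce at most 6% of the DAMA amplitude at 4–6 keV. This holds for any DM mass, form factor and velocity distribution allowed by Sec. II B. Streams, endothermic transitions and slowing in the overburden do not evade it.
- For this class of models, the limit is about four times smaller than the $1\sigma$ uncertainty of the combined ANAIS-112 and COSINE-100 amplitude at 2–6 keV, which is roughly $2\times10^{-3}$ cpd/kg/keV [2].

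For a fixed mediator in the standard halo, dedicated ionization-only searches [23,24] can give stronger limits than ours. The advantage of Eq. (18) is that it does not depend on those choices. It does not cover exothermic or boosted DM. Appendix A supplies the radial integrals for other Lorentz structures, but we have evaluated the target ratio only for scalar and vector couplings.

## Appendix A: Evaluation of the radial integrals

With $\tau=2Zr$,

$$
J_{2\gamma}(2\sqrt\tau)=\sum_i\frac{(-1)^i\,\tau^{\gamma+i}}{i!\,\Gamma(2\gamma+i+1)} .
$$

The operator $\theta$ multiplies the $i$th term by $x=\gamma+i$. The coefficient of $\tau^a$ in $f_\kappa f_{\kappa'}\pm g_\kappa g_{\kappa'}$ is therefore

$$
b_k=(-1)^kS_k(2\gamma,2\gamma')\,\big\langle(\kappa-x)(\kappa'-a+x)\pm\zeta^2\big\rangle . \tag{A1}
$$

The average is taken with the terms of the following sum as weights:

$$
\begin{aligned}
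S_k(\mu,\nu)&=\sum_{i=0}^k\frac1{i!\,(k-i)!\,\Gamma(\mu+i+1)\,\Gamma(\nu+k-i+1)}\\
&=\frac{\Gamma(\mu+\nu+2k+1)}{k!\,\Gamma(\mu+k+1)\,\Gamma(\nu+k+1)\,\Gamma(\mu+\nu+k+1)} .
\end{aligned} \tag{A2}
$$

The second line is Vandermonde's identity. Shifting the summation index gives

$$
\langle i\rangle=\frac{S_{k-1}(\mu+1,\nu)}{S_k(\mu,\nu)},\qquad\langle i(k-i)\rangle=\frac{S_{k-2}(\mu+1,\nu+1)}{S_k(\mu,\nu)} .
$$

Using $\gamma^2-\gamma'^2=\kappa_+\kappa_-$, we find

$$
\langle x\rangle=\frac{a^2+\kappa_+\kappa_-}{2a},\qquad
{\rm Var}\,x=\frac{a^4-2a^2(\gamma^2+\gamma'^2)+\kappa_+^2\kappa_-^2}{4a^2(2a-1)} . \tag{A3}
$$

The average in Eq. (A1) equals

$$
(\kappa-\langle x\rangle)(\kappa'-a+\langle x\rangle)-{\rm Var}\,x\pm\zeta^2 .
$$

Substituting Eq. (A3) and $\gamma^2+\gamma'^2=\tfrac12(\kappa_+^2+\kappa_-^2)-2\zeta^2$ reduces it to $P(a)/[2a(2a-1)]$. The denominator turns the factor $\Gamma(2a+1)$ in Eq. (A2) into $\Gamma(2a-1)$.

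Each power is integrated using

$$
\lim_{\lambda\to0^+}\int_0^\infty e^{-\lambda r}\,\tau^aj_L(qr)\,dr=\frac{\sqrt\pi}{2q}\,u^a\,\frac{\Gamma[(L+a+1)/2]}{\Gamma[(L-a+2)/2]} . \tag{A4}
$$

Up to powers of $k$, we have $|b_k|\sim4^k/(k!)^2$. The function $j_L$ is a finite sum of terms $e^{\pm iqr}/r^m$. For $a>L$, the regulated integrals therefore grow no faster than $\Gamma(a)(2Z/q)^a$, uniformly in $\lambda$. The sum may thus be exchanged with the integral and the limit. This gives Eq. (6) and proves its convergence for all $u$.

The integrals of $f_\kappa f_{\kappa'}$ and $g_\kappa g_{\kappa'}$ separately are half the sum and half the difference of the vector and scalar results. For $f_\kappa g_{\kappa'}$, the average in Eq. (A1) is replaced by $\zeta(\kappa-\langle x\rangle)$. Equation (6) then holds with

$$
P(a)=\zeta(2a-1)\big[\kappa'^2-(a-\kappa)^2\big].
$$

These integrals suffice for every Dirac bilinear.

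## Appendix B: Normalization at the nucleus

In the semiclassical Coulomb region, the local momentum is $p=(2Z/r)^{1/2}$. There the function $f_\kappa$ of Eq. (4) oscillates with amplitude $(2Z/\pi p)^{1/2}$. An energy-normalized state has amplitude $(2/\pi p)^{1/2}$, so $s_{-1}\simeq1$. A bound state carries the additional factor $(\partial\varepsilon/\partial n)^{1/2}$, so $\Delta_{ns}\simeq\partial\varepsilon_{ns}/\partial n$. This is the Fermi–Segrè argument [25].

For $p$ waves, both normalizations are multiplied by the Coulomb factor $1+2\tilde\varepsilon/Z^2$. It is less than one, increases with energy, and differs between iodine and xenon by less than 1%. Higher partial waves are reduced further.

We estimate the derivative by $\tfrac12I_n\ln(I_{n-1}/I_{n+1})$, using the Hartree–Fock energies in Table I of Ref. [5]:

| | $2s$ | $3s$ | $4s$ | $3p_{1/2}$ | $4p_{1/2}$ |
|---|---|---|---|---|---|
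| I | 329 | 65.1 | 14.9 | 60.5 | 12.9 |
| Xe | 343 | 68.4 | 15.8 | 63.7 | 14.0 |

The iodine weight is smaller in every case. The $n=5$ shell is the only one appreciably affected by chemical binding, and it carries a few percent of the total.

For $s$ states, the ratio that defines $J$ is $329/(68.4+15.8)=3.9$. For $2p$ states we use the unscreened value $Z^2/8=351$ as an upper estimate. The xenon sums are 78 for $p_{1/2}$ and 73 for $p_{3/2}$, which give 4.5 and 4.8. The Coulomb factor lowers these ratios further, because it is smallest for $n=2$. Thus $J=5$ suffices.

## Appendix C: Higher partial waves, sodium and thallium

For $\zeta\to0$, a channel's amplitude begins at order $u^{l+l'+3}$. The omitted channels therefore matter most at the smallest $q$. We overestimate them by giving all partial waves the $s$-wave weight.

The leading terms of $\sum CG^2$, and its values for iodine at $q=0.5$ MeV ($u=1.58$), are then:

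| $l+l'$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Leading term | $u^6/8$ | $3u^8/64$ | $7.2\times10^{-3}u^{10}$ | $4.8\times10^{-4}u^{12}$ |
| Summed series | 0.40 | 0.48 | 0.25 | 0.05 |

The next group contributes less than 0.01. The omitted channels thus add about 35% at 0.5 MeV and 2% at 1 MeV. Relativity enhances the lowest partial waves most, and so reduces this fraction. At large $q$, the only omitted channel that survives is $p_{1/2}\to p_{1/2}$. Its size relative to $s\to s$ is $[(1-\gamma)/(1+\gamma)]^2=0.002$.

For sodium, $\sum_n\Delta_{ns}\approx130$, and $G_{ss}=0.0088$ at 0.5 MeV. Its kernel is 1% of the iodine $s$–$s$ term there, and less at larger $q$.

Thallium matters most at 10 MeV, where $G_{ss}=0.011$ and $(G/Z)^2$ is 55 times the iodine value. Its open shells have about three times the iodine weight. At a doping of $10^{-3}$ it therefore adds about 20%, falling to about 1% at 0.5 MeV. The three corrections together stay below 40% over the whole range.
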